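\documentclass[12pt,reqno,letterpaper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}

\begin{document}

\parskip=8pt minus 2pt

\title[Automatic Realizations of Metabelian Groups]
{Automatic Realizations of Metabelian Galois Groups on Two Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    For an odd prime $p$, we show that every finite $p$-group that is
    not powerful automatically realizes an explicit infinite family of
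    metabelian $p$-groups. For $p=3$ it realizes all finite metabelian
    $3$-groups on two generators. No roots of unity are assumed. The
    main step shows, from Hilbert~90 alone, that rigid cohomology
    classes come from abelian normal subgroups.
\end{abstract}


\maketitle

For finite groups $A$ and $B$, write $A\implies B$ if every field that
admits $A$ as a Galois group also admits $B$. Such implications, known
as automatic realizations, are laws that the inverse Galois problem
obeys over all fields at once. Let $p$ be an odd prime. Early examples
are Whaples' theorem that $C_p\implies C_{p^m}$ \cite{Wh} and
Brattstr\"om's theorem that the Heisenberg group $H_{p^3}$, of order
$p^3$ and exponent $p$, forces the other nonabelian group of order
$p^3$ \cite{Br}. (See \cite{Je} and \cite{MZ} for surveys.) Building on
\cite{MS} and \cite{MSS1}, Min\'a\v{c}, Schultz, and Swallow
\cite{MSS2} proved that
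\begin{equation}\label{eq:mss}
    M_j\rtimes C_{p^N}\implies M_{p^n}\rtimes C_{p^N},\qquad
    1\le n\le N,\quad p^{n-1}<j\le p^n,
\end{equation}
where $M_j$ is the $j$-dimensional quotient of $\Fp[C_{p^N}]$. Other
extensions of a cyclic group by an elementary abelian group are treated
in \cite{Sc} and \cite{CMS}.

These results fix a cyclic extension and enlarge a Galois module over
it. They leave open what a general $p$-group forces, and even whether
$H_{p^3}$ forces $C_p\wr C_{p^2}$. We approach such questions through
the cyclic extensions of degree $p$ that lie in no $H_{p^3}$-extension,
which are called rigid. When the field $F$ contains a primitive $p$th
root of unity $\xi_p$, rigidity is explained by valuations, and hence
by abelian normal subgroups of the maximal pro-$p$ Galois group
\cite{Wa,HJ,Ko,EK}. If that group is also finitely generated, its
structure has recently been determined completely \cite{P}. The
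constructions of valuations rest on the pairs $t$, $1-t$. For a general
field, however, the cyclic extensions of degree $p$ correspond only to
one eigenspace of $F(\xi_p)^\times/F(\xi_p)^{\times p}$, and the map
$t\mapsto 1-t$ does not respect that eigenspace. In
Theorem~\ref{th:rigid} we produce the abelian normal subgroup from
Hilbert~90 alone, with no valuations and no finiteness hypothesis. The
result therefore applies to every field of characteristic not $p$.

Recall that a finite $p$-group $A$ is \emph{powerful} if $[A,A]\subset
A^p$. Put $W_n:=\Zp[C_{p^n}]\rtimes\Zp$, where $\Zp$ acts through its
quotient $C_{p^n}$. The finite quotients of $W_n$ include
$C_{p^m}\wr C_{p^n}$ and $C_{p^m}\times C_{p^m}$ for every $m$.

\begin{theorem}\label{th:main}
    Let $p$ be odd, $n\ge 1$, and $A$ a finite $p$-group. Suppose that
    either
    \begin{enumerate}
        \item\label{it:m1} $A$ is not powerful and $A/Z(A)[A,A]$ has
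        exponent $p^n$, or
        \item\label{it:m2} $A=C_p\wr G$ for some group $G$ of order
        $p^n$.
    \end{enumerate}
    Then $A\implies B$ for every finite quotient $B$ of $W_n$, and for
    every metabelian $p$-group $B$ on two generators with
    $|B|\le p^n$.
\end{theorem}

The left side of \eqref{eq:mss} satisfies (\ref{it:m1}), and the right
side is a quotient of $W_n$. For odd $p$, Theorem~\ref{th:main} thus
extends \eqref{eq:mss} from one family to all $p$-groups that are not
powerful.

For most fields the bound $n$ can be removed. Call $F$
\emph{exceptional} if $p\ge 5$, $\chr F\ne p$, $\xi_p\notin F$, and
$F(\xi_p)$ contains all roots of unity of $p$-power order.

\begin{theorem}\label{th:all}
    Let $p$ be odd and $F$ a field that is not exceptional. If some
    finite $p$-group that is not powerful is a Galois group over $F$,
    then so is every finite metabelian $p$-group on two generators. In
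    particular,
    \begin{equation*}
        H_{27}\implies B
    \end{equation*}
    for every finite metabelian $3$-group $B$ on two generators.
\end{theorem}

As a consequence, Corollary~\ref{co:three} determines all automatic
realizations $A\implies B$ in which $A$ is a noncyclic $3$-group on two
generators and $B$ is metabelian. We do not settle whether
Theorem~\ref{th:all} holds for exceptional fields, and we do not treat
$p=2$ or groups $B$ of greater derived length.

Section~\ref{se:h90} sets up Hilbert~90 for pro-$p$ groups. In
Section~\ref{se:module} we use a rigid class to decompose a module over
$C_p\times C_p$, and in Section~\ref{se:bracket} we deduce that a rigid
class cannot be a difference of two nonrigid ones. This leads in
Section~\ref{se:center} to Theorem~\ref{th:rigid}.
Section~\ref{se:depth} turns that theorem into Galois extensions.
Section~\ref{se:steinberg} supplies the additional argument that
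Theorem~\ref{th:all} needs when $F(\xi_p)$ contains all $p$-power roots
of unity, and Section~\ref{se:proof} completes the proofs.

\section{Pro-$p$ Groups Satisfying Hilbert 90}\label{se:h90}

Throughout, $p$ is odd, subgroups are closed, and cohomology is
continuous \cite[Chapter~II, \S 7]{NSW}. Let $\Gamma$ be a pro-$p$
group and $\theta\colon\Gamma\to 1+p\Zp$ a continuous homomorphism.
Write $\Zp(1)$ for $\Zp$ with $\Gamma$ acting through $\theta$. For a
subgroup $U$ of $\Gamma$ put
\begin{equation*}
    X(U):=H^1(U,\Zp(1)),\qquad J(U):=H^1(U,\Fp)=\Hom(U,\Fp).
\end{equation*}
For $V$ open in $U$, we write $\res_V$ for restriction to $V$ and
$\cores_V^U$ for corestriction, dropping the indices when they are
clear.

\begin{definition*}
    The pair $(\Gamma,\theta)$ is \emph{smooth} if the reduction map
    $X(U)\to J(U)$ is surjective for every subgroup $U$.
\end{definition*}

This condition is also called $1$-smoothness, $1$-cyclotomicity, or
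formal Hilbert~90 \cite{DF,QW,MeS}. For $\theta=1$ it goes back to
W\"urfel \cite{Wu}. It passes to subgroups.

For a smooth pair, the long exact sequences for multiplication by $p^m$
on $\Zp(1)$ give the following facts, which we use freely. First,
$J(U)=X(U)/pX(U)$ and $H^2(U,\Zp(1))$ is torsion-free. Hence $X(U)$
maps onto $H^1(U,\Z/p^m(1))$ for each $m$. It is the inverse limit of
these groups, so $\bigcap_m p^mX(U)=0$. Second, the $p^m$-torsion of
$X(U)$ is the image of $H^0(U,\Z/p^m(1))$. Therefore an element
$\gamma$ normalizing $U$ acts on the torsion of $X(U)$ as
multiplication by $\theta(\gamma)$, and the elements of $X(U)$ killed
by $p$ are restricted from $X(\Gamma)$.

Now let $F$ be a field with $\chr F\ne p$, and let $G_F(p)$ be the
maximal pro-$p$ quotient of its absolute Galois group $G_F$. The
$p$-adic cyclotomic character factors as $\chi_0\theta_F$, where
$\chi_0$ has order dividing $p-1$ and $\theta_F$ takes values in
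$1+p\Zp$. Then $\theta_F$ is a character of $G_F(p)$. It is trivial
exactly when $F(\xi_p)$ contains all $p$-power roots of unity.

\begin{proposition}\label{pr:galois}
    The pair $(G_F(p),\theta_F)$ is smooth.
\end{proposition}

\begin{proof}
    Let $U$ be a subgroup with fixed field $K$, and set
    $\hat K=K(\xi_p)$. The kernel of $G_K\to U$ has no quotient of
    order $p$, so $H^1(U,\Z/p^m(1))=H^1(G_K,\Z/p^m(1))$. We have
    $\Z/p^m(1)\simeq\mu_{p^m}\otimes\chi_0^{-1}$, and $[\hat K:K]$ is
    prime to $p$. Kummer theory therefore identifies this cohomology
    group with the $\chi_0$-eigenspace of
    $\hat K^\times/\hat K^{\times p^m}$. The transition maps between
    these eigenspaces are surjective.
\end{proof}

From here through Section~\ref{se:center}, $(\Gamma,\theta)$ is an
arbitrary smooth pair. The next lemma collects the formal versions of
three familiar facts about cyclic extensions. In it, $\eta$ plays the
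role of a $p$th root of a Kummer generator.

\begin{lemma}\label{le:cyclic}
    Let $U$ be a subgroup, $0\ne x\in J(U)$, and $V=\ker x$. Choose
    $\sigma\in U$ with $x(\sigma)=1$, and put $\rho=\sigma-1$.
    \begin{enumerate}
        \item\label{it:c1} The kernel of $\cores\colon X(V)\to X(U)$
        is $\rho X(V)$.
        \item\label{it:c2} There are a lift $\tilde x\in X(U)$ of $x$
        and a class $\eta\in X(V)$ such that $p\eta=\res\tilde x$,
        $\rho^2\eta=0$, and $\cores\eta$ reduces to $x$.
        \item\label{it:c3} For $w\in J(U)$, we have $x\cup w=0$ if and
        only if $w\in\cores J(V)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $R=\Zp[U/V]$, with augmentation ideal $I$. By Shapiro's lemma
    $X(V)=H^1(U,R(1))$ and $J(V)=H^1(U,R/pR)$. Under these
    identifications $\cores$, $\res$, and $\rho$ are induced by the
    augmentation, the norm element, and a generator of $I$.

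    (\ref{it:c1}). The kernel of $\cores$ is the image of
    $H^1(U,I(1))$. Consider the exact sequence
    $0\to\Zp\to R\xrightarrow{\rho} I\to 0$. The map
    $H^2(U,\Zp(1))\to H^2(U,R(1))$ is injective, because its composite
    with the augmentation is multiplication by $p$. Hence
    $H^1(U,R(1))$ maps onto $H^1(U,I(1))$.

    (\ref{it:c2}). Lift $x$ to a cocycle $f\colon U\to\Zp(1)$ with
    class $\tilde x$, and let $\eta$ be the class of the cocycle
    $p^{-1}f$ on $V$. Then $p\rho\eta=0$, so $\rho^2\eta=0$. Let
    $\bar\eta\in J(V)$ be the reduction of $\eta$. Since
    $\res\cores\bar\eta=\rho^{p-1}\bar\eta=0$, the class
    $\cores\bar\eta$ is a multiple of $x$. Its value at $\sigma$ is
    \begin{equation*}
        \bar\eta(\sigma^p)\equiv p^{-1}\bigl(1+\theta(\sigma)+\dots+
        \theta(\sigma)^{p-1}\bigr)f(\sigma)\equiv 1\pmod p.
    \end{equation*}

    (\ref{it:c3}). One direction is the projection formula. For the
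    other, suppose $x\cup w=0$. The module $\rho^{p-2}(R/pR)$ is an
    extension of $\Fp$ by $\Fp$ with class $\pm x$, so $w$ lifts to
    its first cohomology. Since $p>2$, the image $\chi\in J(V)$ of a
    lift satisfies
    \begin{equation}\label{eq:lift}
        \rho^k\chi=\res w,\qquad \cores\chi=0
    \end{equation}
    with $k=1$.

    Suppose \eqref{eq:lift} holds for some $1\le k\le p-2$. A lift of
    $\chi$ to $X(V)$ has corestriction in $pX(U)=\cores\res X(U)$. By
    (\ref{it:c1}), $\chi\in\res J(U)+\rho J(V)$, and so
    $\res w=\rho^{k+1}\chi_1$ for some $\chi_1\in J(V)$. If $k<p-2$,
    then $\res\cores\chi_1=\rho^{p-1}\chi_1=0$, so
    $\cores\chi_1\in\Fp x$. Subtracting a multiple of $\bar\eta$ from
    $\chi_1$ then gives \eqref{eq:lift} with $k+1$ in place of $k$. In
    the end $\res w=\rho^{p-1}\chi_1=\res\cores\chi_1$. Therefore
    $w\in\cores\chi_1+\Fp x\subset\cores J(V)$.
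\end{proof}

\begin{lemma}\label{le:roots}
    If $a,b\in\ker\theta$ and $a^p=b^p$, then $a=b$. Consequently, if
    $h\in\ker\theta$, an element of $\Gamma$ that commutes with some
    $h^{p^m}$ commutes with $h$.
\end{lemma}

\begin{proof}
    Every homomorphism from $D=\langle a,b\rangle$ to $\Fp$ lifts to
    $\Zp$, and so takes the same value at $a$ and $b$. Hence $D$ is
    procyclic. If $D\ne 1$, then $D$ has a nonzero homomorphism to
    $\Zp$. This homomorphism is injective, so $a=b$. For the second
    statement, compare $h$ with its conjugate.
\end{proof}

\section{Rigid Classes and the Module $J(N)$}\label{se:module}

\begin{definition*}
    A class $y\in J(U)$ is \emph{rigid} if $y\ne 0$ and $y\cup w=0$
    holds only for $w\in\Fp y$. A class of $\Gamma$ is \emph{rigid on
    $U$} if its restriction to $U$ is rigid.
\end{definition*}

By Lemma~\ref{le:cyclic}(\ref{it:c3}), a nonzero class $y$ is rigid if
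and only if $\cores J(\ker y)=\Fp y$. For independent $y$ and $w$, the
class $y\cup w$ is the obstruction to lifting $(y,w)\colon U\to\Fp^2$
to $H_{p^3}$. Thus a nonzero class fails to be rigid exactly when it
factors through a surjection $U\to H_{p^3}$.

In this section and the next we fix a rigid class $y\in J(\Gamma)$ and
put $W=\ker y$.

\begin{lemma}\label{le:fixed}
    If $c\in X(W)$ and $\cores c\in pX(\Gamma)$, then $c$ is fixed by
    $\Gamma$.
\end{lemma}

\begin{proof}
    Let $y(g)=1$ and $\tau=g-1$, and take $\eta\in X(W)$ as in
    Lemma~\ref{le:cyclic}(\ref{it:c2}). By rigidity, $\cores X(W)$ is
    contained in $\Z\cores\eta+\cores\res X(\Gamma)$. So
    Lemma~\ref{le:cyclic}(\ref{it:c1}) gives
    \begin{equation*}
        X(W)=\Z\eta+\res X(\Gamma)+\tau X(W).
    \end{equation*}
    Applying $\tau^2$, we find $\tau^2X(W)=\tau^3X(W)$. Now $\tau^p$
    is a multiple of $p\tau$ in $\Z[\Gamma/W]$, so
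    $\tau^2X(W)=\tau^{p+1}X(W)\subset p\tau^2X(W)$. Hence
    $\tau^2X(W)=0$. The given class $c$ lies in
    $\res X(\Gamma)+\tau X(W)$, again by
    Lemma~\ref{le:cyclic}(\ref{it:c1}), and so $\tau c=0$.
\end{proof}

Let $a\in J(\Gamma)\setminus\Fp y$ and $N=W\cap\ker a$. The subgroups
strictly between $N$ and $\Gamma$ are $W$ and the groups
$V_j=\ker(a+jy)$, $0\le j<p$.

\begin{proposition}\label{pr:decomp}
    We have
    $J(N)=\res_N J(W)+\sum_{j=0}^{p-1}\res_N J(V_j)$.
\end{proposition}

\begin{proof}
    Choose $\sigma,g\in\Gamma$ with $a(\sigma)=y(g)=1$ and
    $a(g)=y(\sigma)=0$. Put $\rho=\sigma-1$, $\tau=g-1$, and $X=X(N)$.

    We first show that $\tau X\subset\rho X$. Let $\omega\in X$. The
    reduction of $\cores_N^\Gamma\omega$ lies in $\cores J(W)=\Fp y$,
    and its cup product with $a$ vanishes. Since $a\cup y\ne 0$, this
    reduction is zero. By Lemma~\ref{le:fixed},
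    $\cores_N^W(\tau\omega)=\tau\cores_N^W\omega=0$. Hence
    $\tau\omega\in\rho X$ by Lemma~\ref{le:cyclic}(\ref{it:c1}).

    Let $X_0$ be the submodule of those $\omega$ for which
    $\rho\omega$ is torsion. Then $X/X_0$ is a torsion-free module
    over
    \begin{equation*}
        \mathcal{O}=\Zp[\sigma]/(1+\sigma+\dots+\sigma^{p-1}),
    \end{equation*}
    a discrete valuation ring with uniformizer $\rho$. By the previous
    paragraph, $r=\rho^{-1}\tau$ is a well-defined
    $\mathcal{O}$-linear endomorphism of $X/X_0$. Put
    $e_j=(\sigma^j-1)/\rho\in\mathcal{O}$, so that $e_j\equiv j$
    modulo $\rho$. On $X/X_0$ we have
    \begin{equation*}
        0=g^p-1=\prod_{j=0}^{p-1}(g-\sigma^j)
        =\rho^p\prod_{j=0}^{p-1}(r-e_j).
    \end{equation*}
    The differences of the $e_j$ are units, so $X/X_0$ is the direct
    sum of the kernels of the $r-e_j$. The element $g\sigma^{-j}$
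    generates $V_j/N$. It is therefore enough to fix $j$, put
    $\gamma=g\sigma^{-j}$, and treat a class $\omega\in X$ for which
    $\delta=(\gamma-1)\omega$ lies in $X_0$.

    Since $\delta\in\rho X+\tau X=\rho X$, it is killed by
    $1+\sigma+\dots+\sigma^{p-1}$, which is congruent to $p$ modulo
    $\rho$. As $\rho\delta$ is torsion, so is $\delta$. But $\delta$
    is also killed by $1+\gamma+\dots+\gamma^{p-1}$, which acts on
    torsion as $p$ times a unit. Thus $p\delta=0$ and
    $\gamma\delta=\delta$. For $v=\cores_N^{V_j}\omega$ we obtain
    \begin{equation*}
        \res_N v=\sum_{i=0}^{p-1}(\omega+i\delta)=p\omega.
    \end{equation*}
    In particular the reduction of $v$ vanishes on $N$, and so is a
    multiple of the restriction of $y$. Take $\tilde y\in X(\Gamma)$
    and $\eta\in X(W)$ as in Lemma~\ref{le:cyclic}(\ref{it:c2}), and
    write $v=\lambda\res\tilde y+pv'$ with $\lambda\in\Z$ and
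    $v'\in X(V_j)$. Then $\omega-\lambda\res_N\eta-\res_N v'$ is
    killed by $p$, and hence is restricted from $\Gamma$. We conclude
    that $\omega\in\res_N X(W)+\res_N X(V_j)$.
\end{proof}

\begin{proposition}\label{pr:mackey}
    Let $a\in J(\Gamma)\setminus\Fp y$.
    \begin{enumerate}
        \item\label{it:k1} If $a\cup b\in y\cup J(\Gamma)$, then
        $b\equiv b_0+\dots+b_{p-1}$ modulo $\Fp y$ for some classes
        $b_j$ with $(a+jy)\cup b_j=0$.
        \item\label{it:k2} If $a+jy$ is rigid for $0<j<p$, then $y$ is
        rigid on $\ker a$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Let $V$ and $V'$ be among $W,V_0,\dots,V_{p-1}$. By the double
    coset formula, the map $\cores_N^V\res_N$ on $J(V')$ equals
    $\res_V\cores_{V'}^\Gamma$ if $V\ne V'$. It is zero if $V=V'$.
    Proposition~\ref{pr:decomp} therefore gives
    \begin{equation}\label{eq:mackey}
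        \cores_N^V J(N)=\sum_{V'\ne V}\res_V\cores_{V'}^\Gamma J(V').
    \end{equation}

    (\ref{it:k1}). The product $a\cup b$ vanishes on $W$, so
    $\res_W b\in\cores_N^WJ(N)$. Apply \eqref{eq:mackey} with $V=W$,
    and note that the kernel of $\res_W$ is $\Fp y$.

    (\ref{it:k2}). Take $V=V_0$. The right side of \eqref{eq:mackey}
    lies in $\res_{V_0}(\Fp a+\Fp y)=\Fp\res_{V_0}y$.
\end{proof}

\section{The Bracket}\label{se:bracket}

The rigid class $y$ determines a partially defined alternating bracket,
and Proposition~\ref{pr:mackey}(\ref{it:k1}) says that its adjoint maps
are essentially diagonalizable. A Lie algebra with diagonalizable
adjoint maps is abelian, and the following proof is modeled on that
fact. Polynomial interpolation over $\Fp$ takes the place of the Jacobi
identity.

\begin{proposition}\label{pr:line}
    Let $x\in J(\Gamma)\setminus\Fp y$. Then at most one of the
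    classes $x+jy$, $j\in\Fp$, fails to be rigid.
\end{proposition}

\begin{proof}
    Suppose two of them fail. After translating $x$ and scaling $y$,
    there are classes $w\notin\Fp(x-y)$ and $w'\notin\Fp x$ with
    \begin{equation*}
        x\cup w=y\cup w,\qquad x\cup w'=0.
    \end{equation*}
    Since $x\cup y\ne 0$, neither $w$ nor $w'$ lies in $\Fp x+\Fp y$.
    If $\lambda w+\lambda'w'=\mu x+\nu y$, then taking the cup product
    with $x$ gives $y\cup(\lambda w+\nu x)=0$. This forces
    $\lambda=0$, and then $\lambda'=0$. Thus $x,y,w,w'$ are linearly
    independent. Let $S$ be the span of $x,w,w'$, and choose a
    complement $H\supset S$ of $\Fp y$ in $J(\Gamma)$.

    Let $R\subset\bigwedge^2H$ consist of the tensors whose cup
    product lies in $y\cup H$. By rigidity there is a unique linear
    map $\kappa\colon R\to H$ such that the cup product of $\xi\in R$
    is $y\cup\kappa(\xi)$. For $0\ne s\in H$ put
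    \begin{equation*}
        P_s=\{b\in H: s\wedge b\in R\},\qquad
        D_sb=[s,b]=\kappa(s\wedge b)\quad(b\in P_s).
    \end{equation*}
    For $h\in H$, the equation $(s+jy)\cup(h+\lambda y)=0$ says that
    $h\in P_s$ and $D_sh=\lambda s-jh$. Hence
    Proposition~\ref{pr:mackey}(\ref{it:k1}) yields:
    \begin{equation}\label{eq:diag}
        D_sP_s\subset P_s,\ \text{ and $D_s$ is diagonalizable over
        $\Fp$ on $P_s/\Fp s$.}
    \end{equation}

    We have $[x,w]=w$ and $[x,w']=0$. Thus $[w+w',x]=-w$, and
    \eqref{eq:diag} gives $w\in P_{w+w'}$. So $w\wedge w'\in R$, and
    we may put $u=[w,w']$.

    We claim that $u\in S$. Let $(v,v',e)$ be either $(w,w',0)$ or
    $(w',w,1)$, so that $[x,v']=ev'$ and $[v,v']=\pm u$. For
    $c\in\Fp$ put $E_c=D_{x+cv}-e$. Then $E_cv'=\pm cu$. The
    $(p-1)$st power of an operator diagonalizable over $\Fp$ is the
    identity on the image of that operator. Therefore \eqref{eq:diag}
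    shows that $u$ lies in $P_v$ and in $P_{x+cv}$ for $c\ne0$, and
    that
    \begin{equation}\label{eq:cong}
        D_v^{p-1}u\equiv u,\qquad E_c^{p-1}u\equiv u\quad(c\ne 0)
        \pmod S.
    \end{equation}
    Moreover $u\in P_x$, because $x\wedge u=(x+v)\wedge u-v\wedge u$.

    For $0\le k\le p-1$ we construct a polynomial $u_k(T)$ of degree
    at most $k$, with coefficients in $H$, such that $u_k(c)=E_c^ku$
    for all $c\in\Fp$ and the coefficient of $T^k$ is $D_v^ku$. Start
    with $u_0=u$. If $k<p-1$, then $(x+Tv)\wedge u_k(T)$ has degree at
    most $p-1$, and by \eqref{eq:diag} its values at all $p$ points of
    $\Fp$ lie in $R$. So its coefficients lie in $R$, and we may set
    \begin{equation*}
        u_{k+1}(T)=\kappa\bigl((x+Tv)\wedge u_k(T)\bigr)-eu_k(T).
    \end{equation*}
    Summing the values of $u_{p-1}$ gives
    \begin{equation*}
        \sum_{c\in\Fp}E_c^{p-1}u=-D_v^{p-1}u.
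    \end{equation*}
    By \eqref{eq:cong} it follows that $E_0^{p-1}u\in S$. The two
    choices of $(v,v',e)$ thus show that $D_x^{p-1}u$ and
    $(D_x-1)^{p-1}u$ both lie in $S$. The space $S$ is stable under
    $D_x$, and the polynomials $T^{p-1}$ and $(T-1)^{p-1}$ are
    coprime. This proves the claim.

    Write $u=\alpha x+\beta w+\gamma w'$. Now $S$ is closed under the
    bracket, and $D_s$ is diagonalizable on the plane $S/\Fp s$ for
    every nonzero $s\in S$. For $s=w$ this map sends $x$ to $0$ and
    $w'$ to $\alpha x+\gamma w'$. Hence $\gamma=0$ implies $\alpha=0$.
    For $s=x+cw+c'w'$, its matrix in the basis $w,w'$ is
    \begin{equation*}
        \begin{pmatrix}
            1-c'(\beta-\alpha c) & c(\beta-\alpha c)\\
            -c'(\gamma-\alpha c') & c(\gamma-\alpha c')
        \end{pmatrix}.
    \end{equation*}
    If $\gamma\ne0$, the choice $(c,c')=(\gamma^{-1},0)$ makes this
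    matrix unipotent, so it is the identity. In either case we get
    $\alpha=\beta\gamma$.

    The matrix now has trace $\gamma c+1-\beta c'$ and determinant
    $\gamma c(1-\beta c')$. On the line $\gamma c+\beta c'=1$ its two
    eigenvalues agree, so there it must be scalar. Its off-diagonal
    entries on that line are $\beta^2cc'$ and $-\gamma^2cc'$. If
    $(\beta,\gamma)\ne(0,0)$, the line has $p\ge3$ points, at most two
    of which satisfy $cc'=0$. Hence $\beta=\gamma=0$, and $u=0$. But
    then $D_{w+w'}$ sends $x$ to $-w$ and $w$ to $0$, and is not
    diagonalizable on $S/\Fp(w+w')$. This is a contradiction.
\end{proof}

\section{The $\theta$-Center}\label{se:center}

Following \cite{QW,Q}, the \emph{$\theta$-center} of $\Gamma$ is the
abelian normal subgroup
\begin{equation*}
    Z_\theta(\Gamma):=\{z\in\ker\theta:
    hzh^{-1}=z^{\theta(h)}\text{ for all }h\in\Gamma\},
\end{equation*}
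and $\Gamma$ is \emph{$\theta$-abelian} if
$Z_\theta(\Gamma)=\ker\theta$. When $\theta=1$, these are the ordinary
center and the ordinary notion of an abelian group. All finite
quotients of a $\theta$-abelian group are powerful, so all its nonzero
classes are rigid. Quadrelli \cite{Q} proved that in a smooth group
other than $\Zp$ the $\theta$-center contains every abelian normal
subgroup. Our task is to construct elements of it.

\begin{theorem}\label{th:rigid}
    Let $(\Gamma,\theta)$ be a smooth pair, with $p$ odd and $\Gamma$
    of arbitrary rank.
    \begin{enumerate}
        \item\label{it:r1} $\Gamma$ is $\theta$-abelian if and only if
        $H_{p^3}$ is not a quotient of $\Gamma$.
        \item\label{it:r2} Suppose that $\theta=1$ or that $\Gamma$ is
        not $\theta$-abelian. Then $y\in J(\Gamma)$ is rigid if and
        only if $y$ is nonzero on $Z_\theta(\Gamma)$.
    \end{enumerate}
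\end{theorem}

We need one more lemma before the proof.

\begin{lemma}\label{le:up}
    Let $V$ be an open subgroup of a subgroup $U$. If $y\in J(U)$ is
    rigid on $V$, then $y$ is rigid. If $H_{p^3}$ is a quotient of
    $U$, then it is a quotient of $V$.
\end{lemma}

\begin{proof}
    We may assume that $V=\ker a$ with $0\ne a\in J(U)$. Suppose that
    $y$ is rigid on $V$ and that $y\cup w=0$ with $w\notin\Fp y$.
    Restricting to $V$ shows that $w\in\Fp y+\Fp a$, and so
    $y\cup a=0$. By Lemma~\ref{le:cyclic}(\ref{it:c3}) and Shapiro's
    lemma, $a$ is the augmentation of a cocycle $U\to\Fp[C_p]$, where
    $U$ acts through $y$. This cocycle and $y$ define a homomorphism
    $U\to\Fp[C_p]\rtimes C_p$, which is surjective because $a$ and $y$
    are independent. The image of $V$ is $I\rtimes C_p$, where $I$ is
    the augmentation ideal. So on $V$ the class $y$ factors through a
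    surjection onto $(I/I^3)\rtimes C_p\simeq H_{p^3}$, a
    contradiction.

    If $H_{p^3}$ is a quotient of $U$, then $J(U)$ contains a plane
    with no rigid class. Some class in this plane is nonzero on $V$,
    and by the first statement it is not rigid on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
    Let $y\in J(\Gamma)$ be rigid. We first find an element $z$ such
    that $y$ is rigid on every subgroup containing $z$.

    Let $N\subset\ker y$ be an open normal subgroup of $\Gamma$, and
    let $U$ be minimal among the subgroups containing $N$ on which $y$
    is rigid. Suppose $U/N$ is not cyclic. Then some $a\in J(U)$
    vanishes on $N$ and is not a multiple of $y$. By
    Proposition~\ref{pr:line}, we may add a multiple of $y$ to $a$ so
    that $a+jy$ is rigid for all $j\ne0$. By
    Proposition~\ref{pr:mackey}(\ref{it:k2}), $y$ is then rigid on
    $\ker a$, contrary to minimality. So $U/N$ is cyclic, and the
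    closed set
    \begin{equation*}
        Z_N=\{z\in\Gamma: y(z)=1\text{ and $y$ is rigid on }
        \langle z\rangle N\}
    \end{equation*}
    is nonempty. By Lemma~\ref{le:up}, $Z_{N'}\subset Z_N$ when
    $N'\subset N$. By compactness some $z$ lies in every $Z_N$.
    Lemma~\ref{le:up} shows that $y$ is rigid on all open subgroups
    containing $z$. The cohomology of a subgroup with coefficients in
    $\Fp$ is the direct limit of that of the open subgroups containing
    it, so $y$ is rigid on all subgroups containing $z$.

    Next let $h\in\Gamma$ and $D=\langle z,h\rangle$. We claim that
    \begin{equation}\label{eq:conj}
        dkd^{-1}=k^{\theta(d)}\qquad
        \text{for all $d\in D$ and $k\in D\cap\ker\theta$}.
    \end{equation}
    Suppose $D$ is not procyclic. Then $J(D)$ is a plane containing a
    rigid class, so $H_{p^3}$ is not a quotient of $D$. Hence $D/D^p$
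    is abelian, that is, $D$ is powerful, and therefore
    $D=\langle z\rangle\langle h\rangle$ \cite[Proposition~3.7]{DDMS}.
    Evaluation at $z$ and $h$ maps the cocycles $D\to\Zp(1)$ onto
    $\Zp^2$, because it does so modulo $p$. Choose cocycles $f_1,f_2$
    with $f_1(z)=f_2(h)=1$ and $f_1(h)=f_2(z)=0$. They give a
    homomorphism
    \begin{equation*}
        (f_1,f_2,\theta)\colon D\to\Zp^2\rtimes(1+p\Zp).
    \end{equation*}
    For $\alpha,\beta\in\Zp$, the value $f_1(z^\alpha h^\beta)$ is
    $(\theta(z)^\alpha-1)/(\theta(z)-1)$, or $\alpha$ if
    $\theta(z)=1$. It vanishes only for $\alpha=0$. Likewise
    $f_2(h^\beta)$ vanishes only for $\beta=0$. So the homomorphism is
    injective, and \eqref{eq:conj} follows. If $D$ is procyclic, then
    $D=\langle z\rangle$, and the same argument works with one
    cocycle.

    If $\theta(z)=1$, then \eqref{eq:conj} says that
    $z\in Z_\theta(\Gamma)$. Suppose instead that
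    $\lambda=\theta(z)\ne1$. Then $zkz^{-1}=k^\lambda$ for all
    $k\in\ker\theta$. For $h,k\in\ker\theta$, conjugating $hkh^{-1}$
    by $z$ gives $hk^\lambda h^{-1}=h^\lambda k^\lambda h^{-\lambda}$.
    Thus $k$ commutes with $h^{\lambda-1}$, and by
    Lemma~\ref{le:roots} with $h$. So $\ker\theta$ is abelian, and the
    open subgroup $(\ker\theta)\langle z\rangle$ is $\theta$-abelian.

    (\ref{it:r1}). Suppose $H_{p^3}$ is not a quotient of $\Gamma$, so
    that all nonzero classes are rigid. If $\theta=1$, then no nonzero
    class vanishes on the center, and $\Gamma$ is abelian. If
    $\theta\ne1$, apply the above to a nonzero class $y$ vanishing on
    $\ker\theta$. Then $\Gamma=(\ker\theta)\langle z\rangle$ is
    $\theta$-abelian. The converse was noted before the theorem.

    (\ref{it:r2}). Let $y$ be rigid and $z$ as above. If
    $\theta(z)\ne1$, then $\Gamma$ has an open $\theta$-abelian
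    subgroup. By Lemma~\ref{le:up} and (\ref{it:r1}), $\Gamma$ is
    itself $\theta$-abelian, which is excluded. So
    $z\in Z_\theta(\Gamma)$ and $y(z)=1$. Conversely, an element of
    $Z_\theta(\Gamma)$ generates a normal subgroup, and every cyclic
    normal subgroup of $H_{p^3}$ lies in the Frattini subgroup. So a
    class that factors through a surjection onto $H_{p^3}$ vanishes on
    $Z_\theta(\Gamma)$.
\end{proof}

\begin{remark*}
    In a smooth group the classes that are not rigid therefore form a
    subspace. This is a restriction on the cup product alone. For
    example, take the pro-$p$ right-angled Artin group of a square or
    of a path with four vertices. No class dual to a vertex is rigid,
    while the sum of these classes is. So these groups are not smooth,
    as was shown in \cite{SZ}.
\end{remark*}

\section{The Depth}\label{se:depth}

In this section and the next, $F$ is a field with $\chr F\ne p$, and
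$(\Gamma,\theta)=(G_F(p),\theta_F)$. Given a surjective homomorphism
$x\colon\Gamma\to\Zp$, we write $\Gamma_n=x^{-1}(p^n\Zp)$ and let
$x_0\in J(\Gamma)$ be the reduction of $x$.

\begin{definition*}
    The \emph{depth} of $x$ is at least $n$ if
    $\cores_{\Gamma_n}^\Gamma J(\Gamma_n)\not\subset\Fp x_0$. It is
    infinite if this holds for all $n$.
\end{definition*}

We use the following consequence of \cite[Theorem~2]{MSS2}, which rests
on \cite{MSS1}. For $n\ge1$, the $\Fp[\Gamma/\Gamma_n]$-module
$J(\Gamma_n)$ is a direct sum of cyclic modules, each of which is free
or has dimension at most $p^{n-1}+1$. (By the proof of
Proposition~\ref{pr:galois}, $J(\Gamma_n)$ is the eigenspace denoted
$J_\epsilon$ in \cite{MSS2}.)

\begin{proposition}\label{pr:depth}
    Let $x\colon\Gamma\to\Zp$ be surjective and $n\ge1$.
    \begin{enumerate}
        \item\label{it:d1} If $\ker x=\ker\theta$ and $\Gamma$ is not
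        $\theta$-abelian, then $x$ has infinite depth.
        \item\label{it:d2} If $\theta=1$ and
        $x(Z(\Gamma))\subset p^n\Zp$, then $x$ has depth at least $n$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Let $y\in J(\Gamma_{n-1})$ be the reduction of $x/p^{n-1}$. We
    first show that $y$ is not rigid. In case (\ref{it:d1}),
    $\Gamma_{n-1}$ is not $\theta$-abelian, by
    Theorem~\ref{th:rigid}(\ref{it:r1}) and Lemma~\ref{le:up}, and $y$
    vanishes on $\ker\theta$. In case (\ref{it:d2}),
    Lemma~\ref{le:roots} shows that
    $Z(\Gamma_{n-1})\subset Z(\Gamma)$, so $y$ vanishes on
    $Z(\Gamma_{n-1})$. In both cases
    Theorem~\ref{th:rigid}(\ref{it:r2}) applies.

    Hence some $\omega\in J(\Gamma_n)$ has
    $\cores_{\Gamma_n}^{\Gamma_{n-1}}\omega\notin\Fp y$. Let $\sigma$
    generate $\Gamma/\Gamma_n$. Restricting back to $\Gamma_n$ gives
    \begin{equation*}
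        (\sigma-1)^{(p-1)p^{n-1}}\omega\ne0.
    \end{equation*}
    Since $(p-1)p^{n-1}\ge p^{n-1}+1$, the module $J(\Gamma_n)$ has a
    free summand. Therefore
    $\res_{\Gamma_n}\cores_{\Gamma_n}^\Gamma=(\sigma-1)^{p^n-1}$ is
    nonzero on $J(\Gamma_n)$. As $x_0$ vanishes on $\Gamma_n$, the
    depth is at least $n$.
\end{proof}

\begin{proposition}\label{pr:realize}
    Let $x\colon\Gamma\to\Zp$ be surjective with
    $\ker x\subset\ker\theta$, and let $B$ be a finite metabelian
    $p$-group on two generators.
    \begin{enumerate}
        \item\label{it:e1} If $x$ has infinite depth, then $B$ is a
        quotient of $\Gamma$.
        \item\label{it:e2} If $\theta=1$ and $x$ has depth at least
        $n$, then $W_n$ is a quotient of $\Gamma$, and so is $B$ if
        $|B|\le p^n$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    For the statement about $W_n$, choose a class in $J(\Gamma_n)$
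    whose corestriction is not in $\Fp x_0$, and lift it to
    $X(\Gamma_n)=H^1(\Gamma,\Zp[\Gamma/\Gamma_n])$. A representing
    cocycle and $x$ define a homomorphism $\Gamma\to W_n$. It is
    surjective modulo the Frattini subgroup, and hence surjective.

    We treat both statements about $B$ together, and may assume $B$ is
    not cyclic. Let $M=[B,B]$ have exponent $e$, and write
    $B/M=\Z/r\times\Z/q$. Choose $k$ with $p^k\ge r$ and
    $\theta\equiv1$ modulo $qe$ on $\Gamma_k$, taking $p^k=r$ if
    $\theta=1$. Put $p^l=p^kqe$. In case (\ref{it:e2}) we have
    $p^l\le|B|\le p^n$.

    Let $Q=\Zp^2$, with coordinates $t_1,t_2$, and let
    $Q_0=p^k\Zp\times q\Zp$. Pull back the class of the extension $B$
    along $Q\to B/M$ to obtain $\alpha\in H^2(Q,M)$. The $Q$-module
    $M$ is generated by one commutator, so it is a quotient of
    $P=(\Z/e)[Q/Q_0]$. Since $Q$ has cohomological dimension $2$, the
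    class $\alpha$ comes from $H^2(Q,P)=H^2(Q_0,\Z/e)$. This group is
    generated by
    \begin{equation*}
        \xi=(t_1/p^k)\cup(t_2/q).
    \end{equation*}
    So $\alpha$ is the image of a multiple of $\xi$. Fix $m\ge l$ so
    large that both classes, and this relation between them, are
    defined over $Q/p^mQ$.

    Choose $N\ge l$ with $\theta\equiv1$ modulo $p^m$ on $\Gamma_N$,
    taking $N=l$ if $\theta=1$. The depth of $x$ is at least $N$, and
    by smoothness $H^1(\Gamma_N,\Z/p^m)$ maps onto $J(\Gamma_N)$. So
    there is $\omega\in H^1(\Gamma_N,\Z/p^m)$ such that
    $y=\cores_{\Gamma_N}^\Gamma\omega$ is independent of $x$ modulo
    $p$. Then $(x,y)\colon\Gamma\to Q/p^mQ$ is surjective. Let $U$ be
    the preimage of $Q_0/p^mQ$. We show that the pullback
    $\xi_U=(x/p^k)\cup(y/q)$ of $\xi$ vanishes in $H^2(U,\Z/e)$.

    By the double coset formula, the restriction of $y$ to $\Gamma_k$
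    is a corestriction from $\Gamma_N$. On $\Gamma_N$ the character
    $x/p^k$ vanishes modulo $qe$. The projection formula gives
    \begin{equation*}
        (x/p^k)\cup y=0\qquad\text{in }H^2(\Gamma_k,\Z/qe).
    \end{equation*}
    The restriction of this class to $U$ is the image of $\xi_U$ under
    the map $H^2(U,\Z/e)\to H^2(U,\Z/qe)$ induced by multiplication by
    $q$. That map is injective: $\theta\equiv1$ modulo $qe$ on $U$, so
    $H^1(U,\Z/qe)\to H^1(U,\Z/q)$ is surjective. Hence $\xi_U=0$.

    It follows that the class of $B$ vanishes in $H^2(\Gamma,M)$, and
    the surjection $\Gamma\to B/M$ lifts to $B$. The lift is
    surjective because $M$ lies in the Frattini subgroup of $B$.
\end{proof}

\section{Steinberg Relations}\label{se:steinberg}

When $\theta=1$, Proposition~\ref{pr:depth} gives infinite depth only
for a character that vanishes on the center. We obtain such characters
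from integral relations among cup products.

\begin{lemma}\label{le:relation}
    Suppose $\theta=1$. Let $a_1,b_1,\dots,a_k,b_k\in\Hom(\Gamma,\Zp)$
    satisfy $\sum a_i\cup b_i=0$ in $H^2(\Gamma,\Z/p^m)$ for all $m$,
    and suppose that $\sum a_i\wedge b_i$ has nonzero image in
    $\bigwedge^2J(\Gamma)$. Then some surjection $\Gamma\to\Zp$ has
    infinite depth.
\end{lemma}

\begin{proof}
    Put $\Phi(g,h)=\sum\bigl(a_i(g)b_i(h)-a_i(h)b_i(g)\bigr)$. If $g$
    and $h$ commute, they define a homomorphism $\Zp^2\to\Gamma$, and
    pulling back the relation shows that $\Phi(g,h)=0$. Choose $h$ so
    that $x=\Phi(\,\cdot\,,h)$ is nonzero modulo $p$. Then $x$ is
    surjective and vanishes on $Z(\Gamma)$. Apply
    Proposition~\ref{pr:depth}(\ref{it:d2}).
\end{proof}

The relation in the lemma may be checked in the Galois cohomology of
$F(\xi_p)$. Indeed, inflation from $\Gamma$ to $G_F$ is injective on
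$H^2(-,\Z/p^m)$ because the kernel of $G_F\to\Gamma$ has no quotient of
order $p$, and $[F(\xi_p):F]$ is prime to $p$.

\begin{proposition}\label{pr:steinberg}
    Suppose that $\theta=1$, that $\Gamma$ is not abelian, and that
    $\xi_p\in F$ or $p=3$. Then some surjection $\Gamma\to\Zp$ has
    infinite depth.
\end{proposition}

\begin{proof}
    By Theorem~\ref{th:rigid}(\ref{it:r1}) there are independent
    $x,w\in J(\Gamma)$ with $x\cup w=0$. Let $E=F(\xi_p)$, and fix a
    compatible system of primitive $p^m$th roots of unity in $E$. Each
    $a\in E^\times$ then has a Kummer character $G_E\to\Zp$. Write
    $(a,b)\in\varprojlim H^2(G_E,\Z/p^m)$ for the cup product of the
    characters of $a$ and $b$. This symbol is bimultiplicative and
    satisfies $(a,1-a)=0$ and $(\xi_p,b)=0$.

    Suppose first that $E=F$. Then $x$ and $w$ are the classes of
    elements $a,b\in F^\times$, and $b$ is a norm from
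    $F(\sqrt[p]{a})$. By the projection formula,
    $\{a,b\}\in pK_2(F)$. So in $\bigwedge^2(F^\times/F^{\times p})$
    the nonzero element $a\wedge b$ is a linear combination of
    elements $t\wedge(1-t)$. One of these is nonzero, and
    Lemma~\ref{le:relation} applies to the relation $(t,1-t)=0$.

    Now suppose that $p=3$ and $E\ne F$. Write $\zeta=\xi_3$ and let
    $a\mapsto\bar a$ be the conjugation of $E/F$. Put $Na=a\bar a$ and
    $a^*=a/\bar a$, and let $T$ be the group of elements of norm one.
    Every element of $T$ has the form $a^*$. The Kummer character of
    $t\in T$ extends uniquely to a character of $\Gamma$, and this
    identifies $T/T^3$ with $J(\Gamma)$. Let $\mathcal{D}$ be the
    group generated by the symbols $(t,t')$ with $t,t'\in T$. By
    Lemma~\ref{le:relation}, it is enough to find $t_1,t_2\in T$,
    independent modulo $T^3$, with $(t_1,t_2)\in3\mathcal{D}$.

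    Since $(Na,Nb)+(a^*,b^*)=2(a,b)+2(\bar a,\bar b)$, we have
    \begin{equation}\label{eq:triangle}
        (Na,N(1-a))=-(a^*,(1-a)^*)\in\mathcal{D},\qquad
        a\in E\setminus\{0,1\}.
    \end{equation}
    Let $c\in E^\times$, and suppose that $n=Nc\ne1$. Then $n^3\ne1$,
    since $\zeta\notin F$. We claim that
    \begin{equation}\label{eq:cube}
        (n,N(1-nct))\in\mathcal{D}\qquad\text{for all }t\in T.
    \end{equation}
    Let $\varphi(v)$ be the class of $(n,Nv)$ modulo $\mathcal{D}$.
    Then $\varphi$ is a homomorphism on $E^\times$. It kills $\zeta$,
    $1-n$, and $1-n\zeta$, because
    $(n,1-n\zeta^i)=(n\zeta^i,1-n\zeta^i)=0$ for all $i$. The
    $F$-linear map $L(v)=v-c\bar v$ is a bijection of $E$, and
    \eqref{eq:triangle} with $a=c\bar v/v$ shows that
    $\varphi(L(v))=\varphi(v)$. A direct calculation gives
    \begin{align*}
        \zeta L\bigl(\zeta(1-n\zeta)L(\zeta v)\bigr)
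        &=(1-n)\bigl((1+n)v+c\bar v\bigr),\\
        L\bigl((1+n)v+c\bar v\bigr)&=v-nc\bar v.
    \end{align*}
    Hence $\varphi(v-nc\bar v)=\varphi(v)$. Choosing $v$ with
    $\bar v/v=t$ proves \eqref{eq:cube}.

    Let $t\in T$ represent $x$, and let $K$ be the fixed field of
    $\ker x$. Then $KE=E(\alpha)$ with $\alpha^3=t$. Extend the
    conjugation to $KE/K$. By Lemma~\ref{le:cyclic}(\ref{it:c3}), $w$
    is represented by $N_{KE/E}(v^*)=(N_{KE/E}\,v)^*$ for some
    $v\in(KE)^\times$, and $v$ may be multiplied by any element of
    $K^\times$. The $F$-subspaces $Kv$ and $E+E\alpha$ have dimensions
    $3$ and $4$ in the $6$-dimensional space $KE$. They therefore meet
    nontrivially, and we may take $v=b_0+b_1\alpha$ with
    $b_0,b_1\in E$. Then $N_{KE/E}\,v=b_0^3+b_1^3t$, and $b_0b_1\ne0$
    because $w\notin\mathbb{F}_3x$.

    Put $c=-b_1/b_0$, $n=Nc$, and $a=c^3t$. Then $a^*$ represents $2x$
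    and $(1-a)^*$ represents $w$. By \eqref{eq:triangle},
    \begin{equation*}
        (a^*,(1-a)^*)=-3\,(n,N(1-a)).
    \end{equation*}
    The right side is zero if $n=1$. Otherwise it lies in
    $3\mathcal{D}$ by \eqref{eq:cube}, since $a=nc\cdot c^*t$. So we
    may take $t_1=a^*$ and $t_2=(1-a)^*$.
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and \ref{th:all}}
\label{se:proof}

\begin{proof}
    Let $A$ be a finite $p$-group that is not powerful, let $F$ be a
    field, and let $\pi\colon\Gamma=G_F(p)\to A$ be a surjection. This
    includes case (\ref{it:m2}) of Theorem~\ref{th:main}, since
    $C_p\wr G$ maps onto $C_p\wr C_p$ and hence onto $H_{p^3}$. Note
    that all the groups $B$ in the two theorems are metabelian
    $p$-groups on two generators.

    Assume first that $\chr F\ne p$. Then $\Gamma$ is not
    $\theta$-abelian. If $\theta\ne1$, choose a surjection
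    $x\colon\Gamma\to\Zp$ with kernel $\ker\theta$. It has infinite
    depth by Proposition~\ref{pr:depth}(\ref{it:d1}), and
    Proposition~\ref{pr:realize}(\ref{it:e1}) gives both theorems for
    $F$.

    Suppose that $\theta=1$. If $F$ is not exceptional, then
    $\xi_p\in F$ or $p=3$, and Theorem~\ref{th:all} follows from
    Propositions~\ref{pr:steinberg} and \ref{pr:realize}(\ref{it:e1}).
    For Theorem~\ref{th:main} we allow $F$ to be exceptional. By
    Propositions~\ref{pr:depth}(\ref{it:d2}) and
    \ref{pr:realize}(\ref{it:e2}), it suffices to find a surjection
    $x\colon\Gamma\to\Zp$ with $x(Z(\Gamma))\subset p^n\Zp$. Observe
    that $\pi(Z(\Gamma))\subset Z(A)$.

    In case (\ref{it:m1}), there is a surjection $A\to\Z/p^n$ that
    vanishes on $Z(A)$. By smoothness its composite with $\pi$ lifts
    to a homomorphism $x\colon\Gamma\to\Zp$, and this $x$ has the
    required properties.

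    In case (\ref{it:m2}), let $U$ be the preimage in $\Gamma$ of the
    base group $\Fp[G]$ of $A$. The base group contains $Z(A)$, so $U$
    contains $Z(\Gamma)$. Lift one coordinate function of $\Fp[G]$ to
    $\omega\in\Hom(U,\Zp)$, and put $x=\cores_U^\Gamma\omega$. On $U$,
    the character $x$ is the sum of the $p^n$ conjugates of $\omega$.
    It reduces there to the sum of all coordinates, so $x$ is
    surjective. Moreover $x(z)=p^n\omega(z)$ for $z\in Z(\Gamma)$.

    Finally, if $\chr F=p$, then $\Gamma$ is a free pro-$p$ group by
    Witt's theorem (see \cite[Chapter~VI, \S 1]{NSW}). Its rank is at
    least $2$ because $A$ is not cyclic, so it maps onto every finite
    $p$-group on two generators.
\end{proof}

For $1\le k\le\infty$, let $D_k=\Z_3\rtimes\Z_3$, where a generator of
the second factor acts on the first as multiplication by $1+3^k$, and
$3^\infty=0$.

\begin{corollary}\label{co:three}
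    Let $A$ be a noncyclic finite $3$-group on two generators and $B$
    a finite metabelian group. Then $A\implies B$ if and only if $B$
    is a $3$-group on two generators and every $D_k$ that maps onto
    $A$ also maps onto $B$.
\end{corollary}

\begin{proof}
    The free pro-$3$ group of rank $2$ is a subgroup of
    $G_{\mathbb{C}(t)}$, and each $D_k$ is a subgroup of
    $G_{\mathbb{Q}((t))}$. So all these groups are absolute Galois
    groups, and the conditions are necessary.

    Assume the conditions, and let $\pi\colon\Gamma=G_F(3)\to A$ be
    surjective. If $\chr F=3$, then $\Gamma$ is free of rank at least
    $2$. If $\chr F\ne3$ and $\Gamma$ is not $\theta$-abelian, then
    $H_{27}$ is a quotient of $\Gamma$ and Theorem~\ref{th:all}
    applies. In both cases $B$ is a quotient of $\Gamma$.

    Suppose then that $\Gamma$ is $\theta$-abelian, with
    $\theta(\Gamma)=1+3^k\Z_3$. The group $\ker\theta$ is abelian and
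    torsion-free, and $\Gamma$ is not procyclic, so $\Gamma$ maps onto
    $D_k$. If $k=\infty$, then $A$ is abelian and $D_k$ maps onto $A$.
    If $k<\infty$, the elements $g$ with $\theta(g)=1+3^k$ generate
    $\Gamma$. Choose such a $g$ with $\pi(g)$ outside the Frattini
    subgroup of $A$, and then $h\in\ker\theta$ such that $\pi(g)$ and
    $\pi(h)$ generate $A$. Then $\langle g,h\rangle\simeq D_k$ maps
    onto $A$. In either case $D_k$ maps onto $B$, and hence so does
    $\Gamma$.
\end{proof}

\end{document}
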